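\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\MQ}{\mathrm{MQ}}
\newcommand{\SAMP}{\mathrm{Samp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\reldist}{\text{\rm rel-dist}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\Conj}{\mathsf{Conj}}
\newcommand{\res}[1]{{\upharpoonleft_{#1}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Trial}{\textnormal{\textsc{Trial}}}
\newcommand{\ConjTest}{\textnormal{\textsc{Conj-Test}}}
\newcommand{\Peel}{\textnormal{\textsc{Peel}}}
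\newcommand{\DenseTest}{\textnormal{\textsc{Dense-Test}}}
\newcommand{\DLTest}{\textnormal{\textsc{DL-Test}}}

\title{A short proof that conjunctions and decision lists\\ are testable with relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Pires, Pitassi and Servedio proved that, in the relative-error model, conjunctions have a one-sided non-adaptive tester making $O(1/\eps)$ oracle calls, and decision lists have a tester making $\tilde O(1/\eps)$ calls. We derive both theorems from one elementary lemma about the coordinates that can be flipped without leaving $f^{-1}(1)$.

The proof is self-contained. It uses no linearity test, no self-correction and no imperfect oracles, and it does not call on an existing standard-model tester for decision lists. It also improves the bound for decision lists to $O(1/\eps)$, which is optimal.
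\end{abstract}

\section{Introduction}

\noindent{\bf Background.}
A property tester queries an unknown $f:\zo^n\to\zo$ and decides whether $f$ lies in a given class or is far from every member of it. In the standard model, ``far'' means that an $\eps$-fraction of the $2^n$ values must be changed. In that model conjunctions can be tested with $O(1/\eps)$ queries \cite{PRS02}; see \cite{GR20} for one-sided error. Decision lists can be tested with $\tilde O(1/\eps^2)$ non-adaptive queries \cite{DLM07} or $\tilde O(1/\eps)$ adaptive ones \cite{Bsh20}.

\medskip
\noindent{\bf Relative-error testing.}
The standard model says little about a function with very few satisfying assignments, since such a function is close to the constant $0$. The relative-error model of \cite{CDH25} therefore divides the number of disagreements by $|f^{-1}(1)|$. In exchange, it lets the tester draw uniform samples from $f^{-1}(1)$.

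\medskip
\noindent{\bf The problems we consider.}
Chen, Pires, Pitassi and Servedio \cite{CPPS25} showed that conjunctions and decision lists remain efficiently testable in this model. Their conjunction tester first checks that $f^{-1}(1)$ is nearly a subspace, which they analyze through a self-corrected version of $f$, and then checks anti-monotonicity. Their decision list tester combines Bshouty's tester \cite{Bsh20} with two runs of the conjunction tester. One of these runs is on an auxiliary function whose oracles can only be simulated approximately. The conjunction tester and its robustness properties have since been used to test DNF formulas \cite{CPPS26}. We know of no simpler published proof of these results, and our aim is to give one.

\subsection{Our results and techniques}

\noindent{\bf Results.}
The first two theorems are those of \cite{CPPS25}.

\begin{theorem}[Conjunctions]\label{thm:conj}
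Conjunctions over $\zo^n$ can be $\eps$-tested in the relative-error model, non-adaptively and with one-sided error, using $O(1/\eps)$ samples and queries.
\end{theorem}

\begin{theorem}[Conjunctions, standard model]\label{thm:conj-std}
Conjunctions over $\zo^n$ can be $\eps$-tested in the standard model with one-sided error, using $O(1/\eps)$ queries.
\end{theorem}

The third was proved in \cite{CPPS25} with $\tilde O(1/\eps)$ in place of $O(1/\eps)$.

\begin{theorem}[Decision lists]\label{thm:DL}
Decision lists over $\zo^n$ can be $\eps$-tested in the relative-error model using $O(1/\eps)$ samples and queries.
\end{theorem}

This matches the $\Omega(1/\eps)$ lower bound of \cite[Appendix~A]{CPPS25}. Our proof also gives an $O(1/\eps)$-query tester for decision lists in the standard model (Remark~\ref{rem:std}). Bshouty and Haddad \cite{BH26} obtain standard-model bounds of this order for a range of classes by different methods.

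\medskip
\noindent{\bf Techniques.}
Fix a set $U$ of coordinates and a string $u\in\zo^U$. Our basic trial draws two satisfying assignments $x$ and $z$. It picks a random subset of the coordinates in $U$ where $x$ differs from $u$, flips these in $z$, and checks that the result still satisfies $f$. Lemma~\ref{lem:main} says that if the trial rarely fails, then $f$ is close to
\[
(\text{a conjunction on }U)\ \wedge\ (\text{a restriction of $f$ to the coordinates outside }U).
\]
The reason is that flipping coordinates inside a set $J\subseteq U$ either barely moves $f^{-1}(1)$ or can move half of it. Because of this gap, the sets of the first kind are closed under union. The conjunction consists of the coordinates of $U$ outside the largest such set.

Taking $U=[n]$ gives Theorem~\ref{thm:conj}. For decision lists we let $U$ be the set of coordinates on which a batch of samples agree. The lemma then strips off the initial run of rules with output $0$. We negate what is left and repeat. Each later round strips off a conjunction that holds on at most half of the cube, so the accuracy needed, and hence the cost, falls geometrically.

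Several ingredients come from earlier work. For $U=[n]$ the trial is the second phase of the tester in \cite{CPPS25}, which builds on \cite{PRS02}; our analysis shows that the first phase can be dropped. Also from \cite{CPPS25} are the use of unanimous coordinates, the split of a list into a conjunction and a dense list, and the observation that costly samples are offset by a larger relative distance. Our measure of how much a set of coordinates matters is a variant of the subadditive variation used in junta testing \cite{FKRSS04}. The gap argument is modeled on the classical proof that a set with nearly maximal additive energy is close to a coset, which goes back to Fournier \cite{Fou77}. Removing rules from the top using samples is the idea of Rivest's learner \cite{Riv87}. The proofs of our three theorems do not invoke any result from these papers.

\medskip
\noindent{\bf Organization.}
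Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:conj} proves the main lemma and Theorems~\ref{thm:conj} and~\ref{thm:conj-std}. Section~\ref{sec:DL} proves Theorem~\ref{thm:DL}.

\section{Notation, Definitions, and Preliminaries}\label{sec:prelim}

\subsection{Notation}

The \emph{density} of a Boolean function $f$ is the fraction $\mu(f)$ of inputs on which it equals $1$. We write $x\sim F$ for a uniform draw from a set $F$. The string $x\oplus A$ is $x$ with the coordinates in $A$ flipped, and $F\oplus A=\{x\oplus A:x\in F\}$.

Given a set $U$ of coordinates, $R$ always denotes its complement, and $x_U,x_R$ are the two parts of $x$. For $\alpha\in\zo^U$, the restriction $f\res{\alpha}:\zo^R\to\zo$ is obtained by fixing $x_U=\alpha$. If $C$ is a function on $\zo^U$ and $h$ is a function on $\zo^R$, then $C\wedge h$ denotes $x\mapsto C(x_U)\wedge h(x_R)$.

A \emph{conjunction} is an AND of literals. A \emph{decision list} is a sequence of rules ``if $x_i=b$, output $c$,'' tried in order and followed by a default output. We call these classes $\Conj$ and $\DL$. Both contain the two constant functions.

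\subsection{Background on the two testing models}

Let $\dist(f,g)$ be the fraction of inputs on which $f$ and $g$ differ. For $f\not\equiv0$ put
\[
\reldist(f,g)=\frac{\dist(f,g)}{\mu(f)},\qquad \err(f,g)=\min\{1,\reldist(f,g)\}.
\]
The distance from $f$ to a class is the minimum over its members. The relative distance to $\Conj$ or $\DL$ is at most $1$, because both contain the constant $0$. We may therefore take $0<\eps\le1$.

A \emph{relative-error $\eps$-tester} has a query oracle $\MQ(f)$ and an oracle $\SAMP(f)$ that returns independent uniform elements of $f^{-1}(1)$; in particular $f\not\equiv0$. It must accept members of the class, and reject functions at relative distance at least $\eps$ from the class, each with probability at least $2/3$. A \emph{standard} tester has only $\MQ(f)$ and uses $\dist$. A tester is \emph{one-sided} if it never rejects a member. It is \emph{non-adaptive} if its queries depend only on its samples and coins.

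\subsection{Two elementary facts}

\begin{fact}\label{fact:geo}
For $y\in[0,1]$ and every integer $t\ge0$, we have $y(1-y)^t\le 1/(t+1)$.
\end{fact}
\begin{proof}
$(t+1)\,y(1-y)^t\le\sum_{i=0}^t y(1-y)^i\le1$.
\end{proof}

\begin{fact}\label{fact:bin}
Query $g$ at $M$ independent uniform points, and suppose $N$ of them satisfy $g$. Given $N$, these points are independent and uniform in $g^{-1}(1)$. Moreover, $\E[\mu(g)/(N+1)]\le1/M$.
\end{fact}
\begin{proof}
The first claim is immediate. With $p=\mu(g)$, the expectation is
\[
\sum_{i=0}^M\frac{p}{i+1}\binom Mi p^i(1-p)^{M-i}
=\frac1{M+1}\sum_{i=0}^M\binom{M+1}{i+1}p^{i+1}(1-p)^{M-i}\le\frac1{M+1}.\qedhere
\]
\end{proof}

\section{A relative-error tester for conjunctions}\label{sec:conj}

\subsection{The algorithm}

Given $U\subseteq[n]$ and $u\in\zo^U$, write
\[
D(x)=\{i\in U: x_i\ne u_i\}.
\]

\begin{alg}[$\Trial(f,U,u)$]
Draw independent $x,z\sim f^{-1}(1)$ and a uniformly random subset $A\subseteq D(x)$. The trial \emph{fails} if $f(z\oplus A)=0$.
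\end{alg}

\begin{alg}[$\ConjTest(f,t)$]
If $t=0$, accept. Otherwise draw $u\sim f^{-1}(1)$ and run $\Trial(f,[n],u)$ independently $t$ times. Accept if and only if no trial fails.
\end{alg}

\ConjTest\ uses at most $3t$ samples and $t$ non-adaptive queries.

\subsection{Completeness}

If $f$ is a conjunction, then $x$ and $u$ agree on all of its variables. So $A$ avoids these variables, and $f(z\oplus A)=f(z)=1$. Thus \ConjTest\ always accepts.

\subsection{Soundness}

We analyze the trial for an arbitrary $U$, since Section~\ref{sec:DL} needs this and the proof is the same.

\begin{lemma}[Main lemma]\label{lem:main}
Let $f\not\equiv0$, $U\subseteq[n]$ and $u\in\zo^U$, and let $\delta$ be the probability that $\Trial(f,U,u)$ fails. Then there is a conjunction $C$ on $\zo^U$, possibly empty, such that
\[
\E_{v\sim f^{-1}(1)}\big[\err(f,\;C\wedge f\res{v_U})\big]\le44\,\delta .
\]
\end{lemma}

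\begin{proof}
Let $F=f^{-1}(1)$. For sets of coordinates $A$ and $J$, define
\[
d(A)=\Pr_{z\sim F}[z\oplus A\notin F]=\frac{|F\sd(F\oplus A)|}{2|F|},
\qquad
\lambda(J)=\max_{A\subseteq J}d(A).
\]
The triangle inequality for symmetric differences gives $d(A\sd B)\le d(A)+d(B)$. Splitting each $A\subseteq J$ into $A\cap J_1$ and $A\setminus J_1$, we get
\begin{equation}\label{eq:sub}
\lambda(J)\le\lambda(J_1)+\lambda(J_2)\qquad\text{whenever }J\subseteq J_1\cup J_2 .
\end{equation}
For fixed $A\subseteq J$ and uniform $B\subseteq J$, the set $A\sd B$ is also uniform, and $d(A)\le d(B)+d(A\sd B)$. Hence $\lambda(J)\le2\E_{B\subseteq J}[d(B)]$. Taking $J=D(x)$ and averaging over $x$ gives
\[
\eta:=\E_{x\sim F}\big[\lambda(D(x))\big]\le2\delta .
\]
It suffices to prove the bound $22\eta$. We may assume $\eta\le1/16$, since otherwise $22\eta>1$.

\medskip
\noindent\emph{Step 1: a gap.}
Fix $J\subseteq U$ and let $F_J=F\cap(F\oplus J)$. Then $|F_J|\ge(1-\lambda(J))|F|$, and $x\mapsto x\oplus J$ permutes $F_J$. On each coordinate of $J$, one of $x$ and $x\oplus J$ differs from $u$. So $J\subseteq D(x)\cup D(x\oplus J)$, and \eqref{eq:sub} gives
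\[
\lambda(J)\le\lambda(D(x))+\lambda(D(x\oplus J)).
\]
Summing over $x\in F_J$ and dividing by $|F|$ yields $(1-\lambda(J))\,\lambda(J)\le2\eta$. Therefore
\begin{equation}\label{eq:gap}
\lambda(J)\le 1/2\quad\Longrightarrow\quad\lambda(J)\le4\eta\le1/4 .
\end{equation}

\noindent\emph{Step 2: the conjunction.}
By \eqref{eq:sub} and \eqref{eq:gap}, the sets $J\subseteq U$ with $\lambda(J)\le1/2$ are closed under union, and $\emptyset$ is one of them. So one of them, call it $I$, contains all the others. By \eqref{eq:gap}, $\lambda(I)\le4\eta$.

Let $C$ be the conjunction of the conditions $x_i=u_i$ for $i\in U\setminus I$, and let $Q=C^{-1}(1)\subseteq\zo^U$. If $x_U\notin Q$, then $D(x)\not\subseteq I$, so $\lambda(D(x))>1/2$. By Markov's inequality,
\begin{equation}\label{eq:out}
\Pr_{x\sim F}[x_U\notin Q]\le2\eta .
\end{equation}

\noindent\emph{Step 3: the restriction.}
For $\alpha\in Q$, let $F_\alpha\subseteq\zo^R$ be the satisfying set of $f\res\alpha$, and put $e_\alpha=\reldist(f,C\wedge f\res\alpha)$. Then
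\[
e_\alpha|F|=|F\sd(Q\times F_\alpha)|=|\{x\in F:x_U\notin Q\}|+\sum_{\beta\in Q}|F_\beta\sd F_\alpha| .
\]
For each $\beta\in Q$, a uniform $\alpha\in Q$ is distributed as $\beta\oplus A$ for a uniform $A\subseteq I$. Also, for every $A\subseteq I$,
\[
\sum_{\beta\in Q}|F_\beta\sd F_{\beta\oplus A}|\le|F\sd(F\oplus A)|\le2\lambda(I)|F|\le8\eta|F| .
\]
Together with \eqref{eq:out}, this gives $\E_{\alpha\sim Q}[e_\alpha]\le10\eta$.

Finally we replace the uniform $\alpha$ by $v_U$. Since $|Q||F_\alpha|\le(1+e_\alpha)|F|$, each $\alpha\in Q$ has $\Pr_{v\sim F}[v_U=\alpha]\le(1+e_\alpha)/|Q|$. Using \eqref{eq:out} and the inequality $(1+e)\min\{1,e\}\le2e$, we conclude that
\[
\E_{v\sim F}\big[\err(f,C\wedge f\res{v_U})\big]
\le2\eta+\E_{\alpha\sim Q}\big[(1+e_\alpha)\min\{1,e_\alpha\}\big]\le22\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
When $U=[n]$, the function $f\res{v}$ is the constant $1$. So for every $u$, Lemma~\ref{lem:main} gives $\reldist(f,\Conj)\le44\delta$. The $t$ trials all succeed with probability $(1-\delta)^t$, so by Fact~\ref{fact:geo},
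\begin{equation}\label{eq:conj}
\reldist(f,\Conj)\cdot\Pr[\ConjTest(f,t)\text{ accepts}]\le\frac{44}{t+1}.
\end{equation}
Take $t=\lceil132/\eps\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj-std}]
Query $f$ at $M=\lceil400/\eps\rceil$ uniform points. Use the $N$ satisfying ones as the samples for $\ConjTest(f,t)$ with $t=\lfloor N/3\rfloor$. Conjunctions are always accepted. If $\dist(f,\Conj)\ge\eps$, then $\reldist(f,\Conj)\ge\eps/\mu(f)$. Since $t+1\ge(N+1)/3$, \eqref{eq:conj} and Fact~\ref{fact:bin} bound the acceptance probability by
\[
\E\left[\frac{132\,\mu(f)}{\eps(N+1)}\right]\le\frac{132}{\eps M}<\frac13 .\qedhere
\]
\end{proof}

\section{A relative-error tester for decision lists}\label{sec:DL}

\subsection{Basics about decision lists}

The class $\DL$ is closed under negation, restriction, and AND with a conjunction. Every decision list can be written so that no variable appears twice. Call a decision list \emph{dense} if its density is at least $1/2$. For any function $h$, let $\Delta(h)$ be the minimum of $\dist(h,L)$ over dense decision lists $L$ on the same variables.

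\begin{lemma}\label{lem:basic}
Let $g\not\equiv0$ be a decision list and let $G=g^{-1}(1)$. Let $H$ be the set of coordinates that are constant on $G$, and let $S\supseteq G$ be the subcube that fixes them. Write $g$ on $S$ as a list $L$ of distinct variables outside $H$.
\begin{enumerate}
\item[(a)] Either $L$ has no rules and equals $1$, or its first rule outputs $1$.
\item[(b)] $|G|>|S|/2$. In particular, if $\mu(g)\le1/2$ then $H\ne\emptyset$.
\item[(c)] Let $r_i$ be the probability that $L$ reads coordinate $i$ on input $z\sim G$. Then $\sum_{i\notin H}r_i\le4$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $L$ has no rules, then $G=S$ and all three claims hold. Otherwise, say its first rule tests whether $x_i=b$. As $i\notin H$, both values of $x_i$ occur in $G$. So this rule outputs $1$, and $G$ contains half of $S$ and at least one more point. This proves (a) and (b). The $j$th rule is reached on a $2^{1-j}$ fraction of $S$, hence on at most a $2^{2-j}$ fraction of $G$. Summing over $j$ gives (c).
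\end{proof}

\subsection{The algorithm}

The first procedure removes a conjunction from the top of a function $g$ and returns what is left. Its parameters are integers $t\ge1$, which controls accuracy, and $k\ge3$, which controls confidence.

\begin{alg}[$\Peel(g,t,k)$]\leavevmode
\begin{enumerate}
\item Draw $m=kt$ samples from $g^{-1}(1)$. Let $U$ be the set of coordinates on which they all agree, and let $u\in\zo^U$ be their common value.
\item Run $\Trial(g,U,u)$ independently $t$ times. Reject if any trial fails.
\item Draw a fresh $v\sim g^{-1}(1)$ and return the function $g\res{v_U}$ on $\zo^R$.
\end{enumerate}
\end{alg}

The second procedure tests for dense decision lists in the standard model by peeling repeatedly. Its third step checks that the conjunction just removed was not empty.

\begin{alg}[$\DenseTest(h,T)$]
Let $\ell=\lceil\log_2T\rceil$, $k_j=200j^2$ and $M_j=\lceil Tj^2k_j^2/2^j\rceil$. For $j=1,\dots,\ell$, perform the following round.
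\begin{enumerate}
\item Let $g=\neg h$. Query $g$ at $M_j$ uniform points, and let $N$ be the number that satisfy $g$. Put $t=\lfloor N/(2k_j)\rfloor$. If $t=0$, halt and accept.
\item Run $\Peel(g,t,k_j)$ with these $N$ points as its samples. If it rejects, reject. Otherwise let $h':\zo^R\to\zo$ be its output.
\item Draw $k_j$ fresh uniform points $x$ from the domain of $g$. Reject if $g(x)=h'(x_R)$ for all of them.
\item Replace $h$ by $h'$.
\end{enumerate}
If all $\ell$ rounds are completed, accept.
\end{alg}

\begin{alg}[$\DLTest(f,\eps)$]
Let $T=\lceil7500/\eps\rceil$. Run $\Peel(f,T,100)$ using $\SAMP(f)$. If it rejects, reject. If it returns $h$, output the answer of $\DenseTest(h,T)$.
\end{alg}

\subsection{Query complexity}

Every function that occurs is a restriction of $f$ or of $\neg f$, so a query to it costs one call to $\MQ(f)$. \Peel\ makes $t$ queries and draws $kt+2t+1\le2kt$ samples, so the $N$ points in Step~2 of \DenseTest\ are enough. Round $j$ makes at most $2M_j+2k_j$ queries. Hence \DenseTest\ makes
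\[
O\Big(T\sum_{j\ge1}j^62^{-j}+\ell^3\Big)=O(T)
\]
queries, and \DLTest\ makes $O(1/\eps)$ oracle calls in all.

\subsection{Completeness}

\begin{lemma}\label{lem:peel-yes}
If $g\not\equiv0$ is a decision list, then $\Peel(g,t,k)$ returns a dense decision list with probability at least $1-10/k$.
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{lem:basic}. Consider one trial, with samples $x$ and $z$. If coordinate $i$ equals $1$ on a $q$ fraction of $G$, then by Fact~\ref{fact:geo},
\[
\Pr[i\in D(x)]=q^m(1-q)+(1-q)^mq\le2/m ,
\]
where the probability is over $x$ and the $m$ initial samples. The set $D(x)$ never meets $H$, so $z\oplus A\in S$. Hence the trial can fail only if $D(x)$ contains a coordinate that $L$ reads on $z$. Since $z$ is independent of $D(x)$, this has probability at most $\sum_{i\notin H}2r_i/m\le8/m$. So \Peel\ rejects with probability at most $8t/m=8/k$.

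Since $H\subseteq U$, the function $g\res{v_U}$ is a restriction of $L$. If $L$ has no rules, this restriction is the constant $1$. Otherwise the first rule of $L$ is ``if $x_i=b$, output $1$,'' and the restriction is dense unless $i\in U$ and $v_i\ne b$. Here $q:=\Pr_{z\sim G}[z_i=b]\ge1/2$, so that event has probability
\[
\big(q^m+(1-q)^m\big)(1-q)\le2q^m(1-q)\le2/m\le2/k .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dense-yes}
If $h$ is a dense decision list, then $\DenseTest(h,T)$ rejects with probability at most $0.12$.
\end{lemma}
\begin{proof}
Suppose round $j$ starts with a dense decision list $h$ and does not accept in Step~1. Then $g$ is a decision list with $0<\mu(g)\le1/2$. By Fact~\ref{fact:bin} and Lemma~\ref{lem:peel-yes}, Step~2 returns a dense decision list $h'$ except with probability $10/k_j$.

Assume that it does. By Lemma~\ref{lem:basic}(b), some coordinate $i$ is constant on $g^{-1}(1)$, and necessarily $i\in U$. For uniform $x$, the bit $x_i$ forces $g(x)=0$ with probability $1/2$. Independently, $h'(x_R)=1$ with probability at least $1/2$. So Step~3 rejects with probability at most $(3/4)^{k_j}\le4/k_j$, by Fact~\ref{fact:geo}.

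Thus, except with probability $14/k_j$, the round ends with a dense decision list. Finally, $\sum_{j\ge1}14/k_j<0.12$.
\end{proof}

By Lemmas~\ref{lem:peel-yes} and~\ref{lem:dense-yes}, \DLTest\ rejects a decision list with probability at most $0.1+0.12<1/3$.

\subsection{Soundness}

Consider a run of $\Peel(g,t,k)$ on an arbitrary $g\not\equiv0$. Let $\delta$ and $C$ be the failure probability and the conjunction that Lemma~\ref{lem:main} associates with $(g,U,u)$. Define the \emph{error} $e$ of the run to be $\err(g,C\wedge g\res{v_U})$ if the run does not reject, and $0$ if it does. Given $U$ and $u$, the trials all succeed with probability $(1-\delta)^t$, independently of $v$. So Lemma~\ref{lem:main} and Fact~\ref{fact:geo} give
\begin{equation}\label{eq:peel}
\E[e]\le\E\big[44\,\delta(1-\delta)^t\big]\le\frac{44}{t+1}.
\end{equation}

\begin{lemma}\label{lem:dense-no}
For every Boolean function $h$, we have $\Delta(h)\cdot\Pr[\DenseTest(h,T)\text{ accepts}]\le300/T$.
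\end{lemma}
\begin{proof}
Let $P_j(h)$ be the probability of accepting when round $j$ starts with $h$, where $P_{\ell+1}=1$. Let $a_j$ be the supremum of $\Delta(h)P_j(h)$ over all functions $h$ on any number of variables. We claim that
\begin{equation}\label{eq:rec}
a_j\le\frac{88k_j^2}{M_j}+\frac{a_{j+1}}2\qquad(1\le j\le\ell).
\end{equation}
Since $a_{\ell+1}\le1$, this implies $a_1\le\frac{176}{T}\sum_{j\ge1}j^{-2}+2^{-\ell}\le\frac{300}T$, as required.

To prove \eqref{eq:rec}, fix $j$ and $h$. Write $k=k_j$, $g=\neg h$ and $p=\mu(g)$. Comparing $h$ with the constant $1$ shows that $\Delta(h)\le p$. Consider a run of Step~2 that returns $h'$, with conjunction $C$ and error $e$, and let $\pi$ be the probability that Step~3 then does not reject. We show that
\begin{equation}\label{eq:step}
\pi\,\Delta(h)\le kpe+\Delta(h')/2 .
\end{equation}
If $e=1$, this follows from $\Delta(h)\le p$. Otherwise $\dist(g,C\wedge h')=pe$, and there are two cases.
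\begin{itemize}
\item $C$ is empty. Then $g(x)\ne h'(x_R)$ on a $pe$ fraction of inputs, so $\pi\le kpe$ by a union bound.
\item $C$ is not empty, so $\mu(C)\le1/2$. Let $L$ be a dense decision list closest to $h'$. Then $\neg(C\wedge L)$ is a dense decision list, and its distance from $h$ is at most $pe+\mu(C)\Delta(h')$.
\end{itemize}
This proves \eqref{eq:step}.

After such a run the algorithm accepts with probability $\pi P_{j+1}(h')$. By \eqref{eq:step},
\[
\Delta(h)\cdot\pi P_{j+1}(h')\le kpe+a_{j+1}/2 .
\]
Now average over the run of \Peel\ using \eqref{eq:peel}; runs that reject contribute $0$ to the left side. Since $t+1\ge(N+1)/(2k)$, we get
\[
\Delta(h)\cdot\Pr[\text{accept}\mid N]\le\frac{44kp}{t+1}+\frac{a_{j+1}}2\le\frac{88k^2p}{N+1}+\frac{a_{j+1}}2 .
\]
This also holds when $t=0$, because $\Delta(h)\le p$. Averaging over $N$ with Fact~\ref{fact:bin} gives \eqref{eq:rec}.
\end{proof}

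\begin{proof}[Proof of Theorem~\ref{thm:DL}]
Only soundness remains. Suppose that $\Peel(f,T,100)$ returns $h$, with conjunction $C$ and error $e$. Note that $h\not\equiv0$, since $h(v_R)=1$. We claim that
\begin{equation}\label{eq:top}
\reldist(f,\DL)\le e+2\,\reldist(h,\DL)\le e+8\,\Delta(h).
\end{equation}
The first inequality is trivial if $e=1$. If $e<1$, then $\mu(C)\mu(h)=\mu(C\wedge h)\le2\mu(f)$. So for a decision list $L$ closest to $h$,
\[
\dist(f,C\wedge L)\le e\,\mu(f)+\mu(C)\mu(h)\,\reldist(h,L)\le\big(e+2\,\reldist(h,\DL)\big)\mu(f).
\]
The second inequality says that $\reldist(h,\DL)\le4\Delta(h)$. This is trivial if $\Delta(h)\ge1/4$, and otherwise it follows from $\mu(h)\ge1/2-\Delta(h)\ge1/4$.

Multiply \eqref{eq:top} by the probability that $\DenseTest(h,T)$ accepts, and average over the run of \Peel. By \eqref{eq:peel} and Lemma~\ref{lem:dense-no},
\[
\reldist(f,\DL)\cdot\Pr[\DLTest\text{ accepts}]\le\frac{44}T+\frac{8\cdot300}T\le\frac\eps3 .
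\]
So if $\reldist(f,\DL)\ge\eps$, then \DLTest\ accepts with probability at most $1/3$.
\end{proof}

\begin{remark}[The standard model]\label{rem:std}
Run \DenseTest\ with $T=\lceil1800/\eps\rceil$ on both $f$ and $\neg f$, and accept if either run accepts. If $f$ is a decision list, then one of the two is a dense decision list. If $\dist(f,\DL)\ge\eps$, then $\Delta(f),\Delta(\neg f)\ge\eps$. By Lemmas~\ref{lem:dense-yes} and~\ref{lem:dense-no}, this is a standard $\eps$-tester for decision lists with $O(1/\eps)$ queries.
\end{remark}

\begin{remark}[Using an existing tester]
If a standard-model tester is taken as given, as it is in \cite{CPPS25}, then \DenseTest\ and Lemmas~\ref{lem:dense-yes} and~\ref{lem:dense-no} can be omitted. By \eqref{eq:peel} and Markov's inequality, the run of \Peel\ in \DLTest\ has $e\le\eps/2$ with probability at least $0.98$. If $f$ is $\eps$-far and such a run returns $h$, then \eqref{eq:top} gives $\reldist(h,\DL)\ge\eps/4$. So either $\mu(h)\le1/4$ or $\dist(h,\DL)\ge\eps/16$. If $f$ is a decision list, Lemma~\ref{lem:peel-yes} applies instead. It therefore suffices to estimate $\mu(h)$ with $O(1)$ queries and to run the given tester on $h$ with parameter $\eps/16$.

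The queries of \Peel\ and the restriction defining $h$ depend only on samples and coins. Hence the non-adaptive $\tilde O(1/\eps^2)$-query tester of \cite{DLM07} yields a non-adaptive relative-error tester with $O(1/\eps)$ samples and $\tilde O(1/\eps^2)$ queries. This recovers the non-adaptive variant in \cite{CPPS25}.
\end{remark}

\end{document}
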